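\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{conjecture}{Conjecture}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DS}{D_{\mathrm{SPIR}}}
\DeclareMathOperator{\rank}{rank}

\title{Second-Order and Symmetric Capacity of Private Information Retrieval from Coded Storage with Colluding, Byzantine, and Unresponsive Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study Private Information Retrieval (PIR) and symmetric PIR from $M$ files stored with an $[n,k]$ Reed--Solomon code, with $t$ colluding, $b$ byzantine, and $r$ unresponsive servers. Let $\rho=n-r-2b-k-t+1$. In large systems, both capacities are shown to be $\frac{1}{n-r}\big(\rho+\frac{k(t-1)}{\rho M}\big)+o(1/M)$, and no code that stores the files separately with the same overhead does better. The symmetric capacity for two files is determined in large systems for every storage rate and every collusion fraction. When a majority colludes, the symmetric capacity is found exactly in three ranges of finite parameters. All converse bounds hold for arbitrary, possibly nonlinear, schemes.
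\end{abstract}

\section{Introduction}

Private Information Retrieval (PIR), introduced by Chor et al.~\cite{CGKS}, lets a user download one of $M$ files while hiding its index from the servers. It is \emph{symmetric} (SPIR) if the user learns nothing about the other files~\cite{GIKM}. We consider files stored on $n$ servers with a code of dimension $k$. Any $t$ servers may collude, $b$ may answer incorrectly, and $r$ may not answer. The \emph{rate} of a scheme is the file size divided by the download, and the \emph{capacity} is the supremum of the rates.

The PIR capacity is known for replicated storage~\cite{SJrobust,BUbyz} and for maximum distance separable (MDS) storage without collusion~\cite{BUcoded,SZ}. For Reed--Solomon storage with collusion, Tajeddine et al.~\cite{TGKFH}, extending~\cite{FGHK}, achieve the rate $\rho/(n-r)$, where
\[
N=n-2b-r,\qquad \rho=N-k-t+1 .
\]
They conjecture that this is the limit of the PIR capacity as $M\to\infty$, and that it is the SPIR capacity for every $M$.

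For finite $M$, a formula that converges exponentially fast to this rate was proposed in~\cite{FGHK}. Sun and Jafar~\cite{SJconj} refuted it with a two-file scheme, which was generalized in~\cite{STXZ}. The formula remains an upper bound for linear schemes of full support-rank~\cite{HFLH,SZ}. Without such restrictions, the capacity is listed as open in~\cite{SZ}.

The SPIR capacity is known for replicated storage~\cite{SJsym,WSadv}. For coded storage, the conjectured value was proved for linear schemes that use the servers' shared randomness in a restricted way~\cite{WSlin,HFLH}. Wang, Sun, and Skoglund~\cite{WSS} showed that the use of this randomness matters. They determined the capacity for $t=1$ when every server knows all of it, and found that it exceeds $1-k/n$.

{\em Main Contributions:} Throughout, $M\geq2$ and $1\le k,t<N$. We write $C_{\mathrm{PIR}}$ and $C_{\mathrm{SPIR}}$ for the capacities with Reed--Solomon storage. Our first result gives the exact second-order term of both.

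\begin{theorem}\label{th:second}
For all $\varepsilon,\eta\in(0,1)$ there is an $M_0$ with the following property. If $M\geq M_0$ and $k,\,t-1,\,\rho\geq\varepsilon N$, then
\[
\rho+(1-\eta)\frac{k(t-1)}{\rho M}-1\ \leq\ (n-r)C_{\mathrm{SPIR}}\ \leq\ (n-r)C_{\mathrm{PIR}}\ \leq\ \rho+(1+\eta)\frac{k(t-1)}{\rho M}.
\]
The upper bound holds for every storage code, linear or not, that encodes the files separately and stores at most a $1/k$ fraction of each file on each server.
\end{theorem}

For instance, let $b=r=0$, and let $n\to\infty$ with $k/n\to\kappa>0$, $t/n\to\tau>0$, and $\kappa+\tau<1$. Then both capacities are
\[
1-\kappa-\tau+\frac{\kappa\tau}{(1-\kappa-\tau)M}+o(1/M).
\]
Thus symmetry costs nothing up to second order.

The other two results are stated for the \emph{download cost} $\DS=N/((n-r)C_{\mathrm{SPIR}})$. For $0<\kappa<1$, $0\leq\tau<1$, and $\mu=\max(\kappa,\tau)$, define
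\begin{equation}\label{eq:Phi}
\Phi(\kappa,\tau)=\min_{0\leq\omega\leq1/\mu}\max\left\{1+(1-\mu)\omega,\ \frac{1+(\mu-\tau)\omega}{1-\tau}+\frac{\kappa(1-\mu\omega)^2}{1-\kappa\omega}\right\}.
\end{equation}
The last fraction is read as $0$ at $\omega=1/\mu$. The function $\Phi$ is continuous, and it is evaluated in Section~\ref{sec:comp}.

\begin{theorem}\label{th:two}
For $M=2$,
\[
\Phi\Big(\frac kN,\frac{t-1}N\Big)\ \leq\ \DS\ \leq\ \Phi\Big(\frac kN,\frac tN\Big)+\frac{2}{N-t}.
\]
In particular, $\DS\to\Phi(\kappa,\tau)$ as $N\to\infty$ with $k/N\to\kappa$ and $t/N\to\tau$.
\end{theorem}

\begin{theorem}\label{th:maj}
If $t\geq N/2$, then
\[
\DS\geq\max\left\{\frac{N}{N-t}\Big(1+\frac{(k-t)^+(M-1)}{k}\Big),\ \frac Nt\Big(1+\frac{(k+t-N)(M-1)}{k}\Big)\right\}.
\]
Equality holds in each of the following cases:
\begin{enumerate}
\item[(i)] $k\leq t$ and $(k-1)(N-t)(M-1)\leq k(t-1)$;
\item[(ii)] $k\geq t$ and $(N-k)(M-1)\leq k$;
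\item[(iii)] $k+t>N$ and $(k+t-N)(M-1)\geq k(t-1)$.
\end{enumerate}
\end{theorem}

These cases cover every $k$ when $M=2$, every large $M$ when $k+t>N$, and every $M$ when $k$ or $t$ equals $N-1$. The lower bounds in Theorems~\ref{th:two} and~\ref{th:maj} hold for every MDS storage code. We do not determine the exact capacity for all finite parameters.

\section{System Model}

\subsection{Basic Definitions}

The files $f=(f^1,\dots,f^M)$ are independent and uniform. Each has $kL$ symbols, where $L$ is chosen by the designer. Entropies and lengths are measured in units of one file. Server $j$ stores $y_j=(y_j^1,\dots,y_j^M)$, where $y_j^m$ is a function of $f^m$ with $H(y_j^m)\leq1/k$. The storage is \emph{MDS} if any $k$ of the $y_j$ determine $f$. In that case any $k$ of them are independent. The servers share a random variable $\pi$, which is independent of $f$ and unknown to the user. All variables take finitely many values.

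To retrieve $f^\theta$, the user draws queries $q=(q_1,\dots,q_n)$ independently of $(f,\pi)$. The honest response $A_j$ is a function of $(q_j,y_j,\pi)$, and its length is determined by $q_j$. The requirements are as follows.
\begin{itemize}
\item \emph{Privacy:} for $|T|\leq t$, the law of $q_T$ does not depend on $\theta$.
\item \emph{Correctness:} the user always recovers $f^\theta$, even if $b$ responses are altered and $r$ are erased.
\item \emph{Symmetry} (for SPIR only): $(q,A_1,\dots,A_n)$ is independent of $(f^m)_{m\neq\theta}$.
\end{itemize}
As in~\cite{BUbyz,HFLH,SZ}, the faulty servers are fixed during one retrieval. In~\cite{TGKFH} they may change from symbol to symbol, and our converse bounds apply to that model as well.

The \emph{cost} $D$ of a scheme is $N$ times the expected length of a response, averaged over the servers. Its rate is $N/((n-r)D)$.

Correctness is equivalent to the condition that any $N$ honest responses, together with $q$, determine $f^\theta$. Indeed, both say that honest response vectors for different values of $f^\theta$ differ at more than $2b+r$ servers.

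\subsection{Reed--Solomon Storage}

Fix distinct $\alpha_1,\dots,\alpha_n$ in a finite field $\F$. Let $RS[m]\subseteq\F^n$ consist of the evaluations of the polynomials of degree less than $m$. In Reed--Solomon storage, $f^m$ is a column of $L$ polynomials of degree less than $k$, called stripes, and $y_j^m=f^m(\alpha_j)$.

By grouping stripes we may replace $\F$ by any finite extension. In Section~\ref{sec:scheme}, ``almost surely'' means with probability tending to $1$, and ``close'' means at total variation distance tending to $0$. Both limits are taken as $|\F|\to\infty$ with all other parameters fixed.

\begin{table}[h]
\centering
\caption{Nomenclature}
\begin{tabular}{|c|l|}\hline
$n,\ k$ & Length and dimension of the storage code\\\hline
$t,\ b,\ r$ & Colluding, byzantine, and unresponsive servers\\\hline
$N,\ \rho$ & $n-2b-r$ and $N-k-t+1$\\\hline
$M,\ L$ & Number of files, and of stripes per file\\\hline
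$S$ & Symbols in one response of a linear scheme\\\hline
$D$ & Download cost\\\hline
\end{tabular}
\end{table}

\section{A Symmetric PIR Scheme with Scrambled Queries}\label{sec:scheme}

\subsection{A Simple Example}

\begin{example}\label{ex:one}
Let $n=8$, $k=2$, $t=3$, $b=r=1$, and $M=3$. The scheme of~\cite{TGKFH} uses query polynomials of degree $t-1=2$ for the unwanted files and has rate $1/7$.

To retrieve $f^1$, we instead choose random polynomials $p_2,p_3$ of degree at most $1$, and send server $j$ the vector
\[
c_j\cdot\big(w_j,\ p_2(\alpha_j),\ p_3(\alpha_j)\big),
\]
where $w_j$ and $c_j\neq0$ are independent and uniform. Because of the factor $c_j$, server $j$ learns only the projective point $(p_2(\alpha_j):p_3(\alpha_j))$. A M\"obius transformation can send three given points to any three distinct points. Hence three servers see almost uniform queries.

Each server returns the inner product of its query with its stored vector. After division by $c_j$, the unwanted files contribute a word of $RS[3]$, which the servers mask with a random word of $RS[3]$. On any $N=5$ servers this leaves two dimensions for $f^1$. After the correction in Lemma~\ref{lem:clean}, the rate approaches $2/7$. By Theorem~\ref{th:maj}, this is the capacity.
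\end{example}

\subsection{The General Scheme}

A \emph{linear query} is a tuple $Q=(Q_1,\dots,Q_n)$ of $S\times ML$ matrices. Its \emph{raw response} is $(Q_jy_j)_j\in(\F^S)^n$. We call $Q$ \emph{good for $\theta$} if there is a subspace $Z\subseteq(\F^S)^n$ such that:
\begin{enumerate}
\item[(G1)] the raw response lies in $Z$ whenever $f^\theta=0$;
\item[(G2)] $Z$ projects onto $(\F^S)^T$ for every set $T$ of $t$ servers;
\item[(G3)] if the raw response agrees with a word of $Z$ on $N$ servers, then $f^\theta=0$.
\end{enumerate}

\begin{lemma}\label{lem:clean}
Fix $L$ and $S$. Suppose that, for each $\theta$, a random linear query $Q^\theta$ is almost surely good for $\theta$. Suppose also that the laws of $Q^\theta_T$ and $Q^{\theta'}_T$ are close for all $\theta,\theta'$ and $|T|=t$. Then $\DS\leq NS/(kL)$.
\end{lemma}

\begin{proof}
We first make privacy exact. A \emph{view} is a family $v=(Q_j)_{j\in I}$ with $|I|\leq t$. It is \emph{safe} if, for every $\theta$, it is part of a query that is good for $\theta$. By hypothesis, almost surely $Q^\theta$ is good and all its views are safe. We condition on this event, which changes each law by $o(1)$.

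Let $P_\theta(v)$ be the probability that $Q^\theta$ contains $v$. By downward induction on $|I|$, define
\[
P'_\theta(v)=P_\theta(v)+\sum_{v'\supsetneq v}w_\theta(v'),\qquad w_\theta(v)=\max_{\theta'}P'_{\theta'}(v)-P'_\theta(v).
\]
The weights $w_\theta$ are nonnegative and vanish on unsafe views. Their total over views of a given size is bounded, up to a constant depending on $n$ and $M$, by the total variation distances plus the weights of larger views. So the total weight is $o(1)$.

For each $v$, add to the law of $Q^\theta$ a mass $w_\theta(v)$ on the tuple that equals $v$ on $I$ and equals a special symbol $\bot$ elsewhere. The tuples containing $v$ now have mass $P'_\theta(v)+w_\theta(v)$, which does not depend on $\theta$. This includes the total mass, which is the case of the empty view. The user samples from the normalized measure. By inclusion--exclusion, the law of any $t$ entries does not depend on $\theta$.

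Next we add masks. A server that receives $Q_j$ computes $Q_jy_j$. A server that receives $\bot$ computes $(y_j,0)\in\F^{ML}\times\F^S$. The user completes the sampled tuple to a query $Q$ that is good for $\theta$, with subspace $Z$. Let $\psi_j$ be the identity for servers of the first kind, and let $\psi_j(y,u)=Q_jy+u$ for the others. Put $Z'=(\bigoplus_j\psi_j)^{-1}(Z)$. Each $\psi_j$ is onto, so $Z'$ projects onto the coordinates of any $t$ servers.

Let $\pi$ be uniform in $\F^{n(ML+S)}$. The user draws a uniform matrix $G$ with $n(ML+S)$ columns and column space $Z'$, and sends server $j$ its block of rows $G_j$. The server adds $G_j\pi$ to what it computed.

For $|T|=t$, the matrix $G_T$ has full row rank, and its law is invariant under invertible column operations. It is therefore uniform among such matrices, so privacy is preserved. The response is uniform on a coset of $Z'$, and by (G1) this coset depends only on $f^\theta$. This gives symmetry. Applying the $\psi_j$ and using (G3) gives correctness. The expected response has $S+o(1)$ symbols.
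\end{proof}

To verify (G3) we use a theorem of Lov\'asz~\cite{Lov}. It states that a generic linear combination of rank-one matrices $a_eb_e^\top$ has rank $\min_X(\rank\{a_e\}_{e\in X}+\rank\{b_e\}_{e\notin X})$. Hence, for fixed matrices $\Pi_j,C_j$ and independent uniform matrices $W_j$, almost surely
\begin{equation}\label{eq:rank}
\rank\sum_j\Pi_jW_jC_j=\min_I\big(\rank(\Pi_j)_{j\in I}+\rank(C_j)_{j\notin I}\big).
\end{equation}
Here the $\Pi_j$ are placed side by side and the $C_j$ are stacked. We call linear maps $C_1,\dots,C_n$ on a file \emph{balanced} if any $i\leq N$ of them have joint rank at least $ikL/N$. The maps $f^\theta\mapsto y_j^\theta$ are balanced.

\begin{lemma}\label{lem:dec}
Let $m_1,\dots,m_S\geq t$ satisfy $\sum_s(N-m_s)^+\geq kL$. Suppose that $Q_jy_j=R_j(u_j+W_jC_jf^\theta)$, where the $R_j$ are invertible, $(u_j)_j\in\bigoplus_sRS[m_s]$ is a linear function of the other files, the $C_j$ are balanced, and the $W_j$ are independent and uniform. Then $Q$ is almost surely good for $\theta$.
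\end{lemma}

\begin{proof}
Let $Z$ be the image of $\bigoplus_sRS[m_s]$ under $\bigoplus_jR_j$. Then (G1) and (G2) hold. Restrict $\bigoplus_sRS[m_s]$ to $N$ servers, and let $(\Pi_j)$ be a parity-check matrix of the restriction. Any $i$ of its blocks have rank $\sum_s\min(i,(N-m_s)^+)\geq ikL/N$. By~\eqref{eq:rank}, $\sum_j\Pi_jW_jC_j$ almost surely has rank $kL$. This is (G3).
\end{proof}

The next lemma generalizes the M\"obius argument. Once each server's rows are scrambled, polynomials of degree below $t-1$ can look uniform to $t$ servers.

\begin{lemma}\label{lem:scr}
Let $u\leq S$, $e\ge0$, and $u+(t-1-e)K\leq tS$. Independently and uniformly, choose a $u\times K$ matrix $P(z)$ of polynomials of degree at most $e$, matrices $X_j\in\F^{(S-u)\times K}$, and invertible $S\times S$ matrices $R_j$. Then any $t$ of the matrices $R_j\binom{P(\alpha_j)}{X_j}$ are jointly close to uniform.
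\end{lemma}

\begin{proof}
If $S\geq K$, then $\binom{P(\alpha_j)}{X_j}$ almost surely has full column rank, and the claim follows. So let $S<K$, and put $w=(e+1)K-t(K-S)$. By hypothesis $w\geq u$.

Fix a set $T$ of $t$ servers and $S\times K$ matrices $V_j$, $j\in T$, of rank $S$. Let $\mathcal V$ be the space of polynomial rows $p$ of degree at most $e$ such that $p(\alpha_j)$ lies in the row space of $V_j$ for all $j\in T$. Then $\dim\mathcal V\geq w$.

For a given $j$, the subspace of $\mathcal V$ on which $p(\alpha_j)=0$ is defined by $(t-1)(K-S)$ conditions on $eK$ unknowns. Suppose the row spaces are coordinate subspaces, with the constrained coordinates assigned cyclically. Then the numbers of conditions on the $K$ coordinates differ by at most one, so the conditions have maximal rank. They therefore have maximal rank for all but an $o(1)$ fraction of the tuples $V_T$. For these tuples the subspace has dimension $(w-S)^+$, so evaluation at $\alpha_j$ has rank at least $\min(w,S)\geq u$ on $\mathcal V$.

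Hence at least $(1-o(1))|\F|^{uw}$ matrices $P$ have their rows in $\mathcal V$ and have rank $u$ at every $\alpha_j$, $j\in T$. Given such a $P$, the $j$th matrix is uniform, apart from an event of probability $o(1)$, among the rank-$S$ matrices whose row space contains that of $P(\alpha_j)$. There are $(1+o(1))|\F|^{SK-u(K-S)}$ of these. So the probability of $V_T$ is at least
\[
(1-o(1))\,|\F|^{\,uw-u(e+1)K-tSK+tu(K-S)}=(1-o(1))\,|\F|^{-tSK}.
\]
This holds for almost all $V_T$, which proves the lemma.
\end{proof}

We can now define the scheme. Let $K=(M-1)L$, and choose integers satisfying
\begin{equation}\label{eq:par}
u\leq S,\qquad e\geq(t-k)^+,\qquad u(N-k-e)\geq kL,\qquad u+(t-1-e)K\leq tS .
\end{equation}
The query $Q_j$ acts on the unwanted files by the matrix of Lemma~\ref{lem:scr}. It acts on $y_j^\theta$ by $R_jW_j$, with $W_j$ uniform. Any $t$ queries are close to uniform. Lemma~\ref{lem:dec} applies with $m_s=k+e$ on the first $u$ rows and $m_s=n$ on the others, which serve only as decoys. By Lemma~\ref{lem:clean}, $\DS\leq NS/(kL)$.

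In particular, take $e=t-1-g$ and $u=S=kL/(\rho+g)$, where $g$ is an integer with $0\leq g<\min(k,t)$ and $\rho+g>0$. This gives
\begin{equation}\label{eq:rate}
C_{\mathrm{SPIR}}\geq\frac{\rho+g}{n-r}\qquad\text{whenever}\qquad g(\rho+g)(M-1)\leq k(t-1).
\end{equation}

\begin{proof}[Achievability in Theorem~\ref{th:second}]
Take $g=\lfloor(1-\eta)k(t-1)/(\rho M)\rfloor$. For $M$ large in terms of $\varepsilon$ and $\eta$, we have $g<\min(k,t)$ and $g\leq\eta\rho$. So~\eqref{eq:rate} applies.
\end{proof}

\begin{proof}[Achievability in Theorem~\ref{th:maj}]
In case (i), use~\eqref{eq:rate} with $g=k-1$. In case (iii), use~\eqref{eq:par} with $e=N-k-1$, $u=kL$, and $tS=kL+(k+t-N)K$. The hypothesis says that $u\leq S$.

In case (ii), put $(N-t)S=kL+(k-t)K$. The hypothesis says that $S\geq K$. Let $Q_j$ act by $R_j\binom{I_K}{0}$ on the unwanted files and by $R_jW_j$ on $y_j^\theta$. These queries are independent and close to uniform. Lemma~\ref{lem:dec} applies with $m_s=k$ on the first $K$ rows and $m_s=t$ on the others.

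In each case $NS/(kL)$ equals one of the two terms in the theorem.
\end{proof}

\begin{example}
Let $n=100$, $b=r=0$, $k=40$, $t=41$, and $M=10$. Then~\eqref{eq:rate} holds with $g=6$, giving the symmetric rate $0.26$. The rate of~\cite{TGKFH} is $0.20$, and the formula proposed in~\cite{FGHK} for ordinary PIR gives about $0.224$.
\end{example}

\subsection{A Variant for Two Files}

For two files we scramble the random rows together with some fixed, public rows. These come from dual minimal bases. By~\cite{DDMV}, any two lists of nonnegative integers with equal sums, of lengths $w$ and $L-w$, are the row degrees of a $w\times L$ minimal basis $P_0(z)$ and the column degrees of an $L\times(L-w)$ minimal basis $\Gamma(z)$ with $P_0\Gamma=0$. A minimal basis $(v_i)$ has full rank at every point. Every polynomial vector in its rational span is a polynomial combination $\sum c_iv_i$, and has degree $\max(\deg c_i+\deg v_i)$~\cite{For}.

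\begin{proof}[Achievability in Theorem~\ref{th:two}]
Let $\kappa=k/N$, $\tau=t/N$, and $\bar t=\max(k,t)=\mu N$. By continuity, it suffices to treat rational $\omega\in(0,1/\mu)$. For suitably divisible $L$, put
\[
w=\kappa\omega L,\qquad v=\kappa(1-\mu\omega)L,\qquad \bar k=\frac{Nv}{L-w}=\frac{kL-\bar tw}{L-w}.
\]
Choose $P_0$ with all row degrees $\bar t-k$. Choose $\Gamma$ with column degrees $k-k_l$, where the integers $k_l$ differ by at most one and have mean $\bar k$. Let
\[
e=\lceil(t-1)(1-\bar k/N)\rceil,\qquad m=\lceil\bar k\rceil+e .
\]
Then $m\geq\bar t$, because $m>t-1$, and $\bar k=k$ when $\bar t=k$. Also $m-t\leq\bar k(1-\tau)+2$.

On rows of degree at most $m-k$, the map $p\mapsto p\Gamma$ has a kernel of dimension $w(m-\bar t+1)$. Counting dimensions, its image consists of all rows whose $l$th entry has degree at most $m-k_l$. Since $m-k_l\geq e$, we can draw a uniform $v\times(L-w)$ matrix $P(z)$ of degree at most $e$ and lift it to a matrix $P_1$ of degree at most $m-k$ with $P_1\Gamma=P$. With $X_j\in\F^{v\times L}$ uniform, put
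\[
V_j=\binom{P_0(\alpha_j)}{P_1(\alpha_j)},\qquad V'_j=\binom{P_0(\alpha_j)}{X_j}.
\]
Let $S\geq w+v$, and let $R_j,W_j$ be uniform as before. The query acts by $R_j\binom{V_j}{0}$ on the unwanted file and by $R_jW_jV_j'$ on the wanted file.

\emph{Privacy.} Given $V_j$ and $V_j'$, the two blocks are close to independent uniform matrices with rows in the respective row spaces. These spaces are the preimages, under $p\mapsto p\Gamma(\alpha_j)$, of the row spaces of $P(\alpha_j)$ and of the uniform matrix $X_j\Gamma(\alpha_j)$. Apply Lemma~\ref{lem:scr} with $(u,S,K)$ replaced by $(v,v,L-w)$. It shows that, on any $t$ servers, the two independent families of spaces have close laws.

\emph{Balance.} The kernel of $f^\theta\mapsto P_0f^\theta$ consists of the vectors $\Gamma\phi$ with $\deg\phi_l<k_l$. It has dimension $kL-\bar tw$. So $P_0f^\theta$ ranges over all vectors of degree less than $\bar t$, and the public rows of $i\leq N$ servers have rank $w\min(i,\bar t)\geq i\bar tw/N$.

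On the kernel, the other rows compute $X_j\Gamma(\alpha_j)\phi(\alpha_j)$. Any $i'\leq N$ evaluations of $\phi$ have rank $\sum_l\min(i',k_l)\geq i'v$. By~\eqref{eq:rank}, with coordinate embeddings as the $\Pi_j$, these rows almost surely add rank $iv$. Since $\bar tw+Nv=kL$, the maps $f^\theta\mapsto V_j'y_j^\theta$ are almost surely balanced.

Now apply Lemma~\ref{lem:dec} with $m_s=\bar t$ on $w$ rows, $m_s=m$ on $v$ rows, and $m_s=t$ on the rest. It suffices that
\[
S\geq w+v\qquad\text{and}\qquad(N-t)S\geq kL+w(\bar t-t)+v(m-t).
\]
For the least such $S$, the cost $NS/(kL)$ exceeds the maximum in~\eqref{eq:Phi} by at most $2/(N-t)$.
\end{proof}

\section{Converse Bounds}

Fix any scheme of cost $D$, and keep only the $N$ servers with the shortest expected responses. Their responses determine $f^\theta$, and $\sum_jH(A_j\mid q_j)\leq D$.

If the scheme is symmetric, then
\begin{equation}\label{eq:sym}
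I(A_T;f^\theta\mid q)=0\qquad\text{for }|T|\leq t.
\end{equation}
Indeed, this quantity depends only on the law of $q_T$, and it vanishes when another file is requested.

\subsection{A Colluding Majority}

\begin{proof}[Converse in Theorem~\ref{th:maj}]
Let $|T|=t$, and let $T'$ be its complement, so that $|T'|\leq t$. All entropies are conditioned on $q$. By privacy, $q_T$ extends to a query for any index. Hence $(A_T,y_{T'},\pi)$ determines every file. The same is true of $(A_{T'},y_T,\pi)$. By~\eqref{eq:sym},
\[
H(A_{T'})\geq H(A_{T'}\mid A_T)\geq1+H(A_{T'}\mid y_T,\pi,f^\theta)=1+\frac{(k-t)^+(M-1)}k .
\]
If $k\geq|T'|$, then also
\begin{align*}
H(A_T)&=I(A_T;y_{T'},\pi)+H(A_T\mid y_{T'},\pi)\\
&\geq I(A_T;y_{T'}^\theta\mid A_{T'})+H(f\mid y_{T'})=\frac{|T'|}k+\frac{M(k-|T'|)}k .
\end{align*}
Averaging over $T$ gives the two bounds. If $k<|T'|$, the second bound follows from the first.
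\end{proof}

\subsection{States and a Filtration}

Order the servers uniformly at random, and relabel them accordingly. Let $U_*$ consist of the ordering, $\pi$, and the queries and responses of servers $1,\dots,t-1$. Its joint law with $f$ does not depend on the requested index.

For an index $\theta$, draw the remaining queries from their conditional law, as a function of $(U_*,\theta)$ and a fresh independent variable $\xi$. By privacy, the conditional law of each single remaining query does not depend on $\theta$.

A \emph{state} is a random variable obtained from $U_*$ by finitely many operations of the following two kinds, neither of which uses $\xi$.
\begin{itemize}
\item \emph{Extension:} replace $U$ by a variable that determines $U$ and is generated from $(f,U)$ and new randomness.
\item \emph{Disclosure:} choose $\theta$ uniformly among the undisclosed indices, using new randomness, and replace $U$ by $U^+=(U,\theta,f^\theta)$.
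\end{itemize}
The \emph{order} of a state is the number of undisclosed files. Define
\begin{align*}
F(U)&=H(f\mid U),& Y(U)&=\sum_{j\geq t}H(y_j\mid U),\\
J(U)&=H(A_t,\dots,A_N\mid U,\xi),& d(U)&=\sum_{j\geq t}H(A_j\mid U,\xi).
\end{align*}
In $J$, the queries are those for the index disclosed last. The value of $d$ is the same for every index.

For a state of order $m\geq1$, put $p(U)=F(U)-F(U^+)=H(f^\theta\mid U,\theta)$. Then
\begin{equation}\label{eq:step}
d(U)\geq p(U)+J(U^+),\qquad p(U)\geq\frac{F(U)}m,\qquad Y(U^+)\leq\frac{m-1}{m}\,Y(U).
\end{equation}
The first inequality holds because the responses for $\theta$ determine $f^\theta$. The second is subadditivity. For the third, note that $H(y_j\mid U^+)\leq H(y_j\mid U)-H(y_j^\theta\mid U,\theta)$ and that $H(y_j^\theta\mid U,\theta)\geq H(y_j\mid U)/m$.

To bound $J$ from below, we split the remaining information into layers, sorted by the fraction of each layer that the responses reveal.

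\begin{lemma}\label{lem:filt}
Let $U$ be a state with at least one disclosed file. Let $1/\delta$ be a positive integer, and put $\lambda_i=1-(i-1)\delta$. There are successive extensions $U=U_0,U_1,\dots,U_{1/\delta}$, the last of which determines $f$, such that
\[
\Delta_iJ\geq(\lambda_i-\delta)\Delta_iF\qquad\text{and}\qquad\Delta_id\leq\lambda_i\Delta_iY .
\]
Here $\Delta_iF=F(U_{i-1})-F(U_i)$, and similarly for the other quantities.
\end{lemma}

\begin{proof}
Let $U_i$ maximize $\lambda_{i+1}F-J$ among the extensions of $U_{i-1}$. For each value of $U_{i-1}$, the objective is the mean of a continuous function of the posterior law of $f$. So a finite-valued maximizer exists by Carath\'eodory's theorem. At the last step the objective is $-J$, and we adjoin $f$. Comparing $U_i$ with $U_{i-1}$ gives the first inequality.

The state $U_{i-1}$ maximizes $\lambda_iF-J$ among its own extensions. For $i>1$ this holds by construction. For $i=1$ it holds because $F-J=H(f\mid A_t,\dots,A_N,U,\xi)$.

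Fix $j\geq t$. Draw $U'$ from the conditional law of $U_i$ given $(y_j,U_{i-1})$, using new randomness. Then $U'$ is an extension of $U_{i-1}$, and
\begin{align*}
F(U_{i-1})-F(U')&=I(y_j;U'\mid U_{i-1})=I(y_j;U_i\mid U_{i-1}),\\
J(U_{i-1})-J(U')&\geq I(A_j;U'\mid U_{i-1},\xi)=I(A_j;U_i\mid U_{i-1},\xi).
\end{align*}
Maximality gives $I(A_j;U_i\mid U_{i-1},\xi)\leq\lambda_iI(y_j;U_i\mid U_{i-1})$. Summing over $j$ proves the second inequality.
\end{proof}

Let $U[\lambda]$ be the state of this chain reached after all the steps with $\lambda_i>\lambda$. Summing the inequalities of the lemma gives
\begin{equation}\label{eq:filt}
J(U)+\delta F(U)\geq\sum_i\lambda_i\Delta_iF,\qquad d(U[\lambda])\leq\sum_{\lambda_i\leq\lambda}\lambda_i\Delta_iY .
\end{equation}

\subsection{Two Files}

\begin{proof}[Converse in Theorem~\ref{th:two}]
Here let $\kappa=k/N$ and $\tau=(t-1)/N$. Let $U=U_*^+$, and write $F,Y,J,d$ for the values at $U$. Let $\chi$ be the sum of the entropies of the $N$ responses, each conditioned on the ordering, $\theta$, $q$, $\pi$, and $f^\theta$.

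Clearly $\chi\leq\min(D,1/\kappa)$. The sum is unchanged when the other file is requested, so $\chi\geq1$. Write $\chi=1+(1-\mu)\omega$ with $\omega\geq0$. By~\eqref{eq:sym}, and because conditioning reduces entropy,
\begin{equation}\label{eq:twobasic}
(1-\tau)D\geq1+J,\qquad F\geq1-\tau\chi,\qquad Y-d\leq(1-\tau)(1/\kappa-\chi).
\end{equation}

Apply Lemma~\ref{lem:filt} to $U$. Each $U[\lambda]$ has order one, so~\eqref{eq:step} gives $F(U[\lambda])\leq d(U[\lambda])$. Integrating over $0\leq\lambda\leq\Lambda$ and using~\eqref{eq:filt}, we get
\[
\sum_i(\Lambda-\lambda_i)^+\Delta_iF\leq\sum_i\lambda_i(\Lambda-\lambda_i)^+\Delta_iY .
\]
Hence, for every $\Lambda\in[0,1]$,
\begin{equation}\label{eq:twokey}
J+\delta\geq\Lambda F-\sum_i\lambda_i(\Lambda-\lambda_i)^+\Delta_iY+\sum_i(\lambda_i-\Lambda)^+\Delta_iF .
\end{equation}

\emph{Case $\tau\geq\kappa$.} If $\omega\geq1/\tau$, then $D\geq\max(1/\tau,1/(1-\tau))\geq\Phi$. Otherwise, put $\beta=\kappa(1-\tau\omega)/(1-\kappa\omega)$ and $\Lambda=2\beta-\beta^2$. We have $\beta^2(1-\lambda)-\lambda(\Lambda-\lambda)=(\lambda-\beta)^2\geq0$. Also $\sum_i(1-\lambda_i)\Delta_iY\leq Y-d$ by~\eqref{eq:filt}. Letting $\delta\to0$ in~\eqref{eq:twokey} and using~\eqref{eq:twobasic}, we obtain
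\[
J\geq(2\beta-\beta^2)F-\beta^2(Y-d)\geq(1-\tau)\frac{\kappa(1-\tau\omega)^2}{1-\kappa\omega}.
\]

\emph{Case $\tau<\kappa$.} Here $\omega\leq1/\kappa$. By the MDS property, $Y=(1-\tau)/\kappa$ and $d=(1-\tau)\chi$. Moreover, any $k-t+1$ of $y_t,\dots,y_N$ are independent given $U$. Averaging over such sets gives
\[
F-F(U[\lambda])\geq\sigma\,\big(Y-Y(U[\lambda])\big),\qquad\sigma=\frac{\kappa-\tau}{1-\tau}.
\]
Integrating over $\lambda\geq\Lambda$ shows that the last sum in~\eqref{eq:twokey} is at least $\sigma\sum_i(\lambda_i-\Lambda)^+\Delta_iY$.

Take $\Lambda=\kappa+\tau-\kappa\tau$. For $0\leq\lambda\leq1$,
\[
-\lambda(\Lambda-\lambda)^++\sigma(\lambda-\Lambda)^+\geq(2\kappa-\Lambda)\lambda-\kappa^2 .
\]
Indeed, the difference is $(\lambda-\kappa)^2$ on $[0,\Lambda]$, and on $[\Lambda,1]$ it is affine and vanishes at $1$. Since $2\kappa\geq\Lambda$, we conclude that
\[
J\geq\Lambda F+(2\kappa-\Lambda)d-\kappa^2Y\geq(\kappa-\tau)\omega+(1-\tau)\kappa(1-\kappa\omega).
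\]

In both cases, $D\geq\max(\chi,(1+J)/(1-\tau))\geq\Phi(\kappa,\tau)$.
\end{proof}

\subsection{The Second-Order Term}

In this subsection the scheme need not be symmetric and the storage need not be MDS. Put
\[
c=\frac{k}{N-t+1}\in[\varepsilon,1-\varepsilon],\qquad h_\infty=\frac{t-1}\rho\leq\frac1\varepsilon .
\]
For a state of order $m\geq1$, put $x=F/m\leq1$ and $z=Y/m\leq1/c$. For $0<\gamma<1$, define
\[
a=(1-\gamma)^{-2},\qquad E_\gamma=d-ax+a\gamma^2z .
\]
Thus $E_\gamma$ is the excess of $d$ over the tangent plane of $xz/(z-x)$ along $x=\gamma z$.

\begin{lemma}\label{lem:rec}
Let $U$ have order $m\geq a$, and apply Lemma~\ref{lem:filt} to $U^+$. Put $s_i=(m-1)\lambda_i$, $U(s)=U^+[s/(m-1)]$, and $s_*=\gamma/(1-\gamma)$. Then
\begin{align}
E_\gamma(U)+\delta m\ \geq\ &\frac{m-a}{m-1}\big(p(U)-x(U)\big)+\frac1a\int_0^{a-1}E_\gamma(U(s))\,ds\nonumber\\
&+a\gamma^2\big(z(U)-z(U^+)\big)+\frac1a\sum_i\big(\min(s_i,a-1)-s_*\big)^2\Delta_iz .\label{eq:key}
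\end{align}
Consequently, every state of any order $m\geq1$ satisfies
\begin{equation}\label{eq:base}
E_\gamma(U)\geq-a(1-1/a)^{m-a}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_i=(a-1-s_i)^+$. By~\eqref{eq:filt},
\begin{align*}
J(U^+)+\delta m&\geq\sum_is_i\Delta_ix\geq(a-1)x(U^+)-\sum_i\nu_i\Delta_ix,\\
\int_0^{a-1}E_\gamma(U(s))\,ds&\leq\sum_i\nu_i\big((s_i+a\gamma^2)\Delta_iz-a\Delta_ix\big).
\end{align*}
Since $a-1+a\gamma^2=2a\gamma$, completing the square gives
\[
\nu_i(s_i+a\gamma^2)=a^2\gamma^2-(\min(s_i,a-1)-s_*)^2 .
\]
Eliminate $\sum_i\nu_i\Delta_ix$ between the two inequalities. Then $J(U^+)+\delta m$ is at least $(a-1)x(U^+)-a\gamma^2z(U^+)$ plus the second and fourth terms of~\eqref{eq:key}. Now~\eqref{eq:key} follows from $d(U)\geq p(U)+J(U^+)$ and the identity
\[
x(U^+)=x(U)-\frac{p(U)-x(U)}{m-1}.
\]

For $m<a$, the bound~\eqref{eq:base} follows from $E_\gamma\geq-a$. For $m\geq a$, every term on the right of~\eqref{eq:key} other than the integral is nonnegative, by~\eqref{eq:step}. So~\eqref{eq:base} follows by induction on $m$, letting $\delta\to0$.
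\end{proof}

The bound~\eqref{eq:base} gives the right order $1/M$, but not the right constant. The missing part is the term $p-x$. It is positive because the responses of the first $t-1$ servers make the files dependent.

From now on $a=(1-c)^{-2}$ and $E=E_c$. All estimates are uniform over the schemes and parameters allowed by the given $\varepsilon$.

Let $V_\ell$ be the state of order $\ell$ obtained from $U_*$ by disclosures alone, and put $h_\ell=\ell-F(V_\ell)$. Then $h_\ell$ is the entropy of $A_1,\dots,A_{t-1}$ given the other components of $V_\ell$.

\begin{lemma}\label{lem:corr}
We have $h_\ell\geq h_\infty-o(1)$ as $\ell\to\infty$. Moreover, every state of order $m>\ell$ satisfies
\[
p-x\geq\frac{h_\ell-\ell(1-x)}{m-\ell}.
\]
\end{lemma}

\begin{proof}
Expand $h_\ell$ by the chain rule. The servers are in random order, so each of the $t-1$ terms is at least $H(A_t\mid V_\ell,\xi)=d(V_\ell)/(N-t+1)$. By~\eqref{eq:base} and $z\leq1/c$,
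\[
d(V_\ell)\geq\frac1{1-c}-\frac{ah_\ell}\ell-o(1).
\]
Since $(N-t+1)(1-c)=\rho$, the first claim follows.

Now start from a state $U$ of order $m$, and disclose $m-\ell$ more files. By subadditivity, $F$ drops by at most $(m-\ell)p(U)$. The sequence of disclosed indices is uniform and independent of $(f,U_*)$, whatever extensions were made. So the resulting state is an extension of a copy of $V_\ell$. Hence $mx-(m-\ell)p\leq\ell-h_\ell$, which is the second claim.
\end{proof}

\begin{lemma}\label{lem:boot}
Let $\beta_0=0$ and $\beta_{i+1}=h_\infty+c\beta_i$. For every $i$ and $\eta>0$ there are $\zeta>0$ and $m_0$, depending only on $\varepsilon,i,\eta$, such that every state of order $m\geq m_0$ with $cz\geq1-\zeta$ satisfies $mE\geq\beta_i-\eta$.
\end{lemma}

\begin{proof}
The case $i=0$ follows from~\eqref{eq:base}. Assume the claim for $i$, with constants $\eta<\varepsilon$, $\zeta$, and $m_0$. We prove it for $i+1$ with $O(\eta)$ in place of $\eta$, which suffices.

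Choose $\ell$ so that $h_\ell\geq h_\infty-\eta$, and put $\zeta'=\min(\zeta/2,\eta/(2\ell))$. Let $U$ have large order $m$ and satisfy $cz(U)\geq1-\zeta'$. We are done whenever $E(U)$ is at least a positive constant independent of $m$, because $\beta_{i+1}$ is bounded.

Suppose first that $x(U)\leq1-2\zeta'$. Then $x\leq\gamma z$ for $\gamma=c(1-\zeta')$. The difference $E-E_\gamma$ is decreasing in $x$, and evaluating it at $x=\gamma z$ gives
\[
E-E_\gamma\geq\frac{z\,(c-\gamma)^2}{(1-\gamma)(1-c)^2}.
\]
By~\eqref{eq:base} for $\gamma$, the value $E(U)$ is at least a positive constant.

So let $x(U)>1-2\zeta'$. Lemma~\ref{lem:corr} and $p\geq x$ give $p-x\geq(h_\infty-2\eta)/m$. Apply~\eqref{eq:key} with $\gamma=c$ and $\delta=m^{-3}$. Put $s'=s_*+\eta$, and note that $a-1-s'=ac-\eta>0$. There are two cases.

If $cz(U(s'))<1-\zeta$, then
\[
\frac\zeta2\leq z(U)-z(U(s'))=z(U)-z(U^+)+\sum_{s_l>s'}\Delta_lz .
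\]
So the last two terms of~\eqref{eq:key} add up to at least $\min(ac^2,\eta^2/a)\,\zeta/2$. The first two terms are at least $-o(1)$. Again $E(U)$ is at least a positive constant.

Otherwise $cz(U(s))\geq1-\zeta$ for all $s\geq s'$. Use the induction hypothesis for these $s$, and~\eqref{eq:base} for $s<s'$. This yields
\[
mE(U)\geq h_\infty-2\eta+\frac{ac-\eta}{a}(\beta_i-\eta)-o(1)\geq\beta_{i+1}-O(\eta).\qedhere
\]
\end{proof}

\begin{proof}[Converse in Theorem~\ref{th:second}]
We may assume $D\leq N/\rho$. Then $h_M\leq(t-1)D/N\leq h_\infty$. At the state $U_*$ we have $x=1-h_M/M$, so
\[
\frac{N-t+1}{N}\,D\geq d(U_*)=\frac1{1-c}-\frac{ah_M}M+\Big[E(U_*)+ac\big(1-cz(U_*)\big)\Big].
\]
Fix $\eta'>0$. Since $\beta_i\to h_\infty/(1-c)$, the bracket is at least $(h_\infty/(1-c)-\eta')/M$ for large $M$. When $cz(U_*)\geq1-\zeta$, this is Lemma~\ref{lem:boot} with a large $i$. Otherwise the bracket is at least a positive constant, by~\eqref{eq:base}.

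Multiply by $1-c$, and use $c/(1-c)=k/\rho$. We obtain
\[
\frac\rho N\,D\geq1-\frac1M\Big(\frac{k(t-1)}{\rho^2}+\eta'\Big).
\]
Finally, $k(t-1)/\rho^2\in[\varepsilon^2,\varepsilon^{-2}]$. So for small $\eta'$ and large $M$, we get $N/D\leq\rho+(1+\eta)k(t-1)/(\rho M)$.
\end{proof}

\section{Comparison with Previous Work and a Conjecture}\label{sec:comp}

\subsection{The Two-File Cost}

The first term in~\eqref{eq:Phi} increases with $\omega$. For $\tau\geq\kappa$ the second term decreases. For $\tau\leq\kappa$ it is affine, and its slope has the sign of $\kappa-\tau-\kappa\tau$. The minimum is therefore at an endpoint or at the crossing point, which gives
\[
\Phi(\kappa,\tau)=\begin{cases}
\kappa+\frac1{1-\tau}&\text{if }\tau\leq\frac\kappa{1+\kappa},\\[2pt]
\frac{1+\tau}{1-\kappa+\kappa\tau}&\text{if }\frac\kappa{1+\kappa}\leq\tau\leq\kappa\leq\frac12,\\[2pt]
\frac{2\kappa-\tau}{\kappa(1-\tau)}&\text{if }\frac\kappa{1+\kappa}\leq\tau\leq\kappa\text{ and }\kappa\geq\frac12,\\[2pt]
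D_0&\text{if }\kappa\leq\tau\leq\frac12,\\[2pt]
\frac1{1-\tau}&\text{if }\tau\geq\max(\kappa,\frac12).
\end{cases}
\]
Here $D_0$ is the smaller root of $((1-\tau)D-1)(1-\tau+\kappa-\kappa D)=\kappa(1-\tau D)^2$.

The cost conjectured in~\cite{TGKFH} tends to $1/(1-\kappa-\tau)$, which diverges as $\kappa+\tau\to1$. The true cost stays finite there. In the last regime it equals the cost for replicated storage, so coding is free.

\subsection{Comparison with Other Work}

For fixed parameters with $t\geq2$ and $\rho\geq1$, take $\varepsilon=1/N$ in the upper bound of Theorem~\ref{th:second}. Together with the scheme of~\cite{TGKFH}, this gives the limit conjectured there. The second-order term shows that the exponential convergence in~\cite{HFLH,SZ} comes from the restriction to full support-rank. Our symmetric schemes lie outside the classes treated in~\cite{WSlin,HFLH}, because the query tells each server which function of $\pi$ to add.

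Several ingredients have precedents. Query polynomials and Reed--Solomon masks come from~\cite{FGHK,TGKFH,WSlin}. Hiding the basis of a query space, and compressing the queried symbols, are ideas of Sun and Jafar~\cite{SJconj}, developed further in~\cite{STXZ}. The argument that $(A_T,y_{T'})$ determines all files is a form of the converse in~\cite{SJconj} for $k+t>N$. The first step of Lemma~\ref{lem:clean} is in the spirit of the correction of almost $t$-wise independent laws~\cite{AGM}. Lemma~\ref{lem:filt} combines extremal auxiliary variables, as in~\cite{AK}, with the copy construction of~\cite{ZY}. It is an entropic analogue of the Harder--Narasimhan filtration, which was studied for linear codes in~\cite{Ran}.

\subsection{A Conjecture}

In large systems, the rate~\eqref{eq:rate} agrees with the two terms of Theorem~\ref{th:second} up to $O(1/M^2)$. Our converse has a weaker error term.

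\begin{conjecture}
If $k,t-1,\rho\geq\varepsilon N$, then $(n-r)C_{\mathrm{PIR}}\leq\rho+\frac{k(t-1)}{\rho M}+O_\varepsilon(N/M^2)$.
\end{conjecture}

\section{Conclusion}

Scrambling each server's query lets the user lower the degree of the query polynomials without losing privacy. In large systems, the resulting rate is optimal up to second order in the number of files, with or without symmetry, among all schemes and all separately encoded storage codes. The same methods give the two-file symmetric capacity in large systems, and exact symmetric capacities for a colluding majority. The schemes use large fields, and we have not minimized their shared randomness. The exact capacity for general finite parameters remains open.

\end{document}
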